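\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\def\l{\lambda}
\def\g{\gamma}
\def\h{\mathfrak{h}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\w{\mathbf{w}}
\def\CB{\mathcal{C}_B}
\def\CF{\mathcal{C}_F}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\Hom{\mathrm{Hom}}
\def\Qdet{\mathrm{Qdet}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{A direct passage between the elliptic quantum groups\\ of Belavin and Felder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tensor products of vector representations generate equivalent abelian categories for Belavin's elliptic algebra and for Felder's elliptic quantum group. Etingof and Schiffmann obtained this result, with scalars extended to meromorphic functions of an auxiliary variable, by embedding both categories into a category of difference operators. We give a direct proof. Computing the dimension of one kernel in two ways, at the point where the Vertex-IRF matrix degenerates, shows that this matrix matches subrepresentations. Morphisms then correspond through their graphs. The resulting equivalence is defined over $\C$ and includes all subquotients.
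\end{abstract}

\section{Categories generated by vector representations}

This section fixes the categories to be compared. The R-matrices and the categories $\CB$, $\CF$ are those of \cite{ES}.

\paragraph{Notations:} throughout, $n\geq 2$, $\mathrm{Im}\,\tau>0$ and $\g\in\R\setminus\Q$. Put $\Lambda=\Z+\tau\Z$, $E=\C/\Lambda$ and $e(u)=e^{2\pi i u}$. Note that $\Q\g\cap\Lambda=0$. The standard basis $(v_j)$ of $\C^n$ is indexed modulo $n$. We write $\h^*=\{\l\in\C^n\,|\,\sum_j\l_j=0\}$. The weight $\omega_i$ of $v_i$ has coordinates $\delta_{ij}-\frac1n$, and $\Pi=\sum_i\Z\omega_i$. The symbol $h_a$ stands for the weight of the tensor factor labelled $a$. ``Generic'' means outside a countable union of proper analytic subsets.

Let $K$ be the field of meromorphic functions on $\h^*$ with periods $n\omega_1,\ldots,n\omega_n$. For a finite-dimensional space $V$, put $V_K=K\otimes V$. A $K$-subspace $M\subset V_K$ has a value $M(\l)\subset V$ at generic $\l$, and we set
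$$\widehat M(\l)=\bigoplus_{j=1}^n v_j\otimes M(\l-\g\omega_j)\subset\C^n\otimes V.$$
We call $M$ \emph{constant} if $M=W_K$ for a subspace $W\subset V$.

\paragraph{Theta functions:} Jacobi's odd theta function $\theta$ vanishes simply on $\Lambda$ and nowhere else. It satisfies $\theta(u+1)=-\theta(u)$ and $\theta(u+\tau)=-e(-u-\frac\tau2)\theta(u)$. Let $\Theta$ be the space of entire functions such that
$$f(t+1)=f(t),\qquad f(t+\tau)=e(-nt-\tfrac{n\tau}{2})f(t).$$
We use two classical facts. First, $\dim\Theta=n$. Second, the divisors on $E$ of nonzero elements of $\Theta$ are exactly the effective divisors of degree $n$ with sum $z_0=n(1+\tau)/2$.

\subsection{The Belavin side}

Let $Av_j=e(\frac{j-1}{n})v_j$ and $Bv_j=v_{j-1}$. Belavin's matrix $R^B(z)\in\mathrm{End}(\C^n\otimes\C^n)$ \cite{Be} is a meromorphic solution of the Yang--Baxter equation which commutes with $A\otimes A$ and $B\otimes B$ and satisfies $R^B(z)R^B_{21}(-z)=1$. Its poles are simple and lie in $\g+\Lambda$, its value at $0$ is the flip $P$, and
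\begin{equation}\label{RB}
R^B(z+1)=A_1R^B(z)A_1^{-1},\qquad R^B(z+\tau)=e(-\tfrac{n-1}{n}\g)\,B_1R^B(z)B_1^{-1}.
\end{equation}

An object of $\CB^0$ is a finite-dimensional space $U$ with a meromorphic, generically invertible function $L^U(z)\in\mathrm{End}(\C^n\otimes U)$ such that
\begin{equation}\label{RLL}
R^B_{12}(z-w)L^U_{13}(z)L^U_{23}(w)=L^U_{23}(w)L^U_{13}(z)R^B_{12}(z-w).
\end{equation}
Morphisms are linear maps intertwining the L-operators. When there is only one auxiliary factor $\C^n$, we give it the label $0$. Thus $U\otimes U'$ has L-operator $L^U_{01}(z)L^{U'}_{02}(z)$. The full subcategory $\CB\subset\CB^0$ consists of the objects whose L-operator has periods $n$ and $n\tau$. For $w\in\C$, put
$$V^0_B(w)=(\C^n,R^B(z-w))\in\CB^0,\qquad V_B(w)=(\C^n,\chi(z)R^B(z-w))\in\CB,$$
where $\chi(z)=\theta(z-\frac{n-1}{n}\g)/\theta(z)$.

\subsection{The Felder side}

Felder's matrix $R^F(z,\l)$ \cite{F} fixes each $v_i\otimes v_i$. For $i\neq j$ it is given by
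$$R^F(z,\l)\,v_i\otimes v_j=\alpha(z,\l_i-\l_j)\,v_i\otimes v_j+\beta(z,\l_i-\l_j)\,v_j\otimes v_i,$$
$$\alpha(z,l)=\frac{\theta(l+\g)\theta(z)}{\theta(l)\theta(z-\g)},\qquad \beta(z,l)=\frac{\theta(z-l)\theta(\g)}{\theta(l)\theta(z-\g)}.$$
It satisfies $R^F(z,\l)R^F_{21}(-z,\l)=1$.

An object of $\CF$ is a finite-dimensional $\h^*$-graded space $V$ with a meromorphic, generically invertible function $L^V(z,\l)\in\mathrm{End}(\C^n\otimes V)$, of weight zero and with periods $n\omega_i$ in $\l$, such that
\begin{multline}\label{DRLL}
R^F_{12}(z-w,\l-\g h_3)L^V_{13}(z,\l)L^V_{23}(w,\l-\g h_1)\\
=L^V_{23}(w,\l)L^V_{13}(z,\l-\g h_2)R^F_{12}(z-w,\l).
\end{multline}
A morphism is a $K$-linear map $\varphi:V_K\to V'_K$ of weight zero with
$$L^{V'}(z,\l)\varphi(\l-\g h_0)=\varphi(\l)L^V(z,\l).$$
The L-operator of $V\otimes V'$ is $L^V_{01}(z,\l-\g h_2)L^{V'}_{02}(z,\l)$. By the dynamical Yang--Baxter equation, $V_F(w)=(\C^n,R^F(z-w,\l))$ is an object of $\CF$.

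The subobjects of $V$ are the graded $K$-subspaces $M\subset V_K$ such that
$$L^V(z,\l)\widehat M(\l)\subset\C^n\otimes M(\l).$$
Indeed, kernels and images of morphisms have this property. Conversely, given such an $M$, choose an automorphism $\psi$ of $V_K$ of weight zero which carries a constant graded subspace onto $M$. Then $\psi(\l)^{-1}L^V(z,\l)\psi(\l-\g h_0)$ is a block triangular solution of (\ref{DRLL}), and its diagonal blocks define the subobject and the quotient. So $\CF$, like $\CB^0$ and $\CB$, is abelian, and its objects have finite length.

\subsection{The subcategories}\label{sub}

For a finite sequence $\w=(w_1,\ldots,w_r)$ of complex numbers, put $X_B(\w)=V_B(w_1)\otimes\cdots\otimes V_B(w_r)$, and define $X_B^0(\w)$ and $X_F(\w)$ likewise. Let $\cV_B\subset\CB$ be the abelian subcategory generated by the $X_B(\w)$, that is, their closure under finite direct sums, kernels and cokernels. It lies in the full subcategory $\cS_B$ of all subquotients of finite direct sums of the $X_B(\w)$. Define $\cV_F\subset\cS_F\subset\CF$ in the same way.

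The theorem of \cite{ES} is stated inside the categories $\CB^x$, $\CF^x$. These have the same objects as $\CB$, $\CF$, but their Hom spaces are tensored with the field of meromorphic functions of a variable $x$. An exact sequence of meromorphic families stays exact at a generic value of $x$, so a kernel or cokernel which is an object of $\CB^x$ or $\CF^x$ is already that of a specialization. Hence the subcategories $\cV_B^x$, $\cV_F^x$ generated by the tensor products are obtained from $\cV_B$, $\cV_F$ by the same extension of scalars.

\section{The Vertex-IRF matrix}

This section contains the two properties of the Vertex-IRF matrix that we need. The matrix goes back to Baxter \cite{Ba} and to Jimbo, Miwa and Okado \cite{JMO}. We include proofs because the normalizations matter.

\subsection{The matrix and its degeneration}

The series $\Phi(u)=\sum_{m\in\Z}e\big(\frac{m^2\tau}{2n}+\frac{mu}{n}\big)v_{m+1}$ satisfies
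\begin{equation}\label{Phi}
\Phi(u+1)=A\Phi(u),\qquad \Phi(u+\tau)=e(-\tfrac un-\tfrac{\tau}{2n})B\Phi(u).
\end{equation}
In particular $\Phi(u+n)=\Phi(u)$ and $\Phi(u-n\tau)=e(u-\frac{n\tau}{2})\Phi(u)$. The coordinates of $\Phi(nt)$ involve disjoint sets of Fourier modes, so they form a basis of $\Theta$. This identifies linear forms on $\C^n$ with elements of $\Theta$. Define $S(z,\l)\in\mathrm{End}(\C^n)$ by
$$S(z,\l)v_j=g_j(\l)\,\Phi(z+z_0-n\l_j),\qquad g_j(\l)=\prod_{k\neq j}\frac{e^{i\pi(\l_j-\l_k)}}{\theta(\l_j-\l_k)}.$$
The denominators are the usual ones (see \cite{SZ}). The exponentials ensure that the entries of $S$ belong to $K$ for each $z$.

\begin{lem}\label{L1}
Let $\l$ be generic.
\begin{enumerate}
\item[(i)] $S(z,\l)$ is invertible for $z\notin\Lambda$.
\item[(ii)] The kernel of $S(0,\l)$ is spanned by a vector $\eta(\l)$ with no zero coordinate.
\item[(iii)] The hyperplanes $H_\mu=\mathrm{Im}\,S(0,\l-\g\mu)$, $\mu\in\Pi$, are pairwise distinct.
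\end{enumerate}
\end{lem}
\textbf{Proof:} assume that $\l_i-\l_j\notin\Lambda+\Q\g$ for $i\neq j$. A linear form kills the $j$-th column of $S(z,\l)$ exactly when it vanishes, as an element of $\Theta$, at $t_j=(z+z_0)/n-\l_j$. The $t_j$ are distinct points of $E$ with sum $z+z_0$. So $S(z,\l)$ is singular if and only if $z\in\Lambda$. Any $n-1$ columns are independent, because $n-1$ distinct points can be completed to $n$ distinct points whose sum is not $z_0$. This proves (i) and (ii).

An equation of $H_\mu$ has as its zeros the $n$ points $z_0/n-\l_j+\g\mu_j$. If $H_\mu=H_\nu$, the assumption on $\l$ forces $\g(\mu_j-\nu_j)\in\Lambda$ for every $j$. Hence $\mu=\nu$. $\square$

\subsection{The Vertex-IRF identity}

\begin{lem}\label{L2}
With $u=z-w$ and $l=s-t$, we have
\begin{equation}\label{star}
\begin{split}
R^B(u)\,\Phi(z-ns)\otimes\Phi(w-nt-\g)={}&\alpha(u,-l)\,\Phi(z-ns-\g)\otimes\Phi(w-nt)\\
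&+\beta(u,l)\,\Phi(z-nt-\g)\otimes\Phi(w-ns).
\end{split}
\end{equation}
Consequently,
\begin{equation}\label{IRF}
R^B_{01}(u)S_0(z,\l)S_1(w,\l-\g h_0)=S_1(w,\l)S_0(z,\l-\g h_1)R^F_{01}(u,\l).
\end{equation}
\end{lem}
\textbf{Proof:} we follow the idea of Felder and Pasquier \cite{FP} (see also \cite{Sh}). Let $Y$ be the vector to which $R^B(u)$ is applied in (\ref{star}), and let $Z$ be the right-hand side. Both are $1$-periodic in $s$ and $t$. Both are multiplied by $e(z-ns-\frac{n\tau}2)$ under $s\mapsto s+\tau$, and by $e(w-nt-\g-\frac{n\tau}2)$ under $t\mapsto t+\tau$. The poles of the two terms of $Z$ at $s=t$ cancel, so $Z$ is entire in $(s,t)$ for $u\notin\g+\Lambda$. The $n^2$ coordinates of $Y$ form a basis of the entire functions with these multipliers. Hence $Z=RY$ for a unique matrix $R$ independent of $s$ and $t$.

Translating $z,w,ns,nt$ by a common constant shows that $R$ depends only on $u$. Like $Z$, it is meromorphic in $u$, with at most simple poles, all in $\g+\Lambda$. Since $\alpha(0,l)=0$ and $\beta(0,l)=1$, we have $R(0)=P$. Under $z\mapsto z+1$, both $Y$ and $Z$ are multiplied by $A_1$. Under $z\mapsto z+\tau$, they are multiplied by $cB_1$ and $e(-\frac{n-1}{n}\g)cB_1$ respectively, where $c=e(s-\frac zn-\frac{\tau}{2n})$. Thus $R$ satisfies (\ref{RB}). It follows that
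$$\frac{\theta(u-\g)}{\theta(u)}\big(R(u)-R^B(u)\big)$$
is entire, has period $n$, and is multiplied by $e(\g)$ under $u\mapsto u+n\tau$. It is bounded, hence constant, hence zero. This proves (\ref{star}).

Now apply both sides of (\ref{IRF}) to $v_i\otimes v_j$, and use (\ref{star}) with $z,w$ shifted by $z_0$. For $i=j$, take $(s,t)=(\l_i,\l_i-\g)$ and note that $\alpha(u,-\g)=0$ and $\beta(u,\g)=1$. For $i\neq j$, take $(s,t)=(\l_i,\l_j)$. The $\beta$-terms agree at once. The $\alpha$-terms agree because $g_j(\l-\g\omega_i)/g_j(\l)=e^{i\pi\g}\theta(l)/\theta(l-\g)$, and symmetrically in $i,j$, so that
$$g_i(\l)g_j(\l-\g\omega_i)\,\alpha(u,-l)=g_i(\l-\g\omega_j)g_j(\l)\,\alpha(u,l).\qquad\square$$

\section{The correspondence of subrepresentations}

This section contains the main argument. Fix $p\in\C$, and for $U\in\CB^0$ and $V\in\CF$ put
$$T^U(z,\l)=L^U(z)S_0(z-p,\l),\qquad T^V(z,\l)=S_0(z-p,\l-\g h_1)L^V(z,\l).$$

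\paragraph{Definition:} suppose that the weights of $V$ lie in $\Pi$, and that $L^U$ and $L^V$ are holomorphic and invertible at $z=p$ for generic $\l$. A \emph{link at $p$} between $U$ and $V$ is a $K$-linear isomorphism $J:V_K\to U_K$ such that
\begin{equation}\label{link}
T^U(z,\l)\,J(\l-\g h_0)=J(\l)\,T^V(z,\l).
\end{equation}

\begin{lem}\label{L3}
If $p-w_i\notin\Z\g+\Lambda$ for all $i$, then $X_B^0(\w)$ and $X_F(\w)$ are linked at $p$.
\end{lem}
\textbf{Proof:} by unitarity, both R-matrices are holomorphic and invertible outside $\pm\g+\Lambda$. This gives the condition at $z=p$. The empty products are linked by $J=1$. By (\ref{IRF}) and Lemma \ref{L1}(i), $J(\l)=S(w-p,\l)$ links $V_B^0(w)$ and $V_F(w)$.

If $J$ links $U,V$ and $J'$ links $U',V'$, then $J'_2(\l)J_1(\l-\g h_2)$ links $U\otimes U'$ and $V\otimes V'$. Indeed, omitting spectral parameters,
\begin{align*}
L^U_{01}&L^{U'}_{02}S_0(\l)\,J'_2(\l-\g h_0)J_1(\l-\g h_0-\g h_2)\\
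&=J'_2(\l)\,L^U_{01}S_0(\l-\g h_2)J_1(\l-\g h_0-\g h_2)\,L^{V'}_{02}(\l)\\
&=J'_2(\l)J_1(\l-\g h_2)\,S_0(\l-\g h_1-\g h_2)L^V_{01}(\l-\g h_2)L^{V'}_{02}(\l).
\end{align*}
The first step uses (\ref{link}) for $J'$ and the fact that $L^{V'}_{02}$ has weight zero. The second uses (\ref{link}) for $J$. $\square$

\begin{prop}\label{P1}
A link $J$ between $U$ and $V$ carries the subobjects of $V$ bijectively onto the spaces $W_K$, where $W$ runs over the subobjects of $U$.
\end{prop}
\textbf{Proof:} let $M\subset V_K$ be a $K$-subspace of dimension $d$, and let $N=JM$. By (\ref{link}), the conditions
\begin{equation}\label{stable}
T^U(z,\l)\widehat N(\l)\subset\C^n\otimes N(\l),\qquad T^V(z,\l)\widehat M(\l)\subset\C^n\otimes M(\l)
\end{equation}
are equivalent. Recall that $S$ is generically invertible. So when $N$ is constant, the first condition says that $N$ comes from a subobject of $U$. When $M$ is graded, the second says that $M$ is a subobject of $V$. It therefore suffices to prove, assuming (\ref{stable}), that $N$ is constant if and only if $M$ is graded.

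Take $\l$ generic and set $z=p$. By (\ref{link}), the kernel of $T^U(p,\l)$ on $\widehat N(\l)$ and the kernel of $T^V(p,\l)$ on $\widehat M(\l)$ have the same dimension $\kappa$.

\medskip\noindent\textbf{Claim 1:} $\kappa=d$ if and only if $N$ is constant.

As $L^U(p)$ is invertible, the kernel of $T^U(p,\l)$ on $\C^n\otimes U$ is $\eta(\l)\otimes U$. No coordinate of $\eta(\l)$ vanishes, so
$$\kappa=\dim\bigcap_jN(\l-\g\omega_j).$$
Thus $\kappa=d$ if and only if the map $\l\mapsto N(\l)$ has the periods $\g(\omega_i-\omega_j)$. It always has the periods $n(\omega_i-\omega_j)$. Since $\g$ is real and irrational, these two sets together generate a dense subgroup of $\h^*\cap\R^n$. A meromorphic function with such periods is constant, and we apply this to the ratios of the Pl\"ucker coordinates of $N$.

\medskip\noindent\textbf{Claim 2:} $\kappa=d$ if and only if $M$ is graded.

If $M=\bigoplus_\mu M_\mu$ is graded, it is a subobject, so $L^V(p,\l)$ maps $\widehat M(\l)$ isomorphically onto $\C^n\otimes M(\l)$. On the latter space the kernel of $S_0(0,\l-\g h_1)$ is $\bigoplus_\mu\eta(\l-\g\mu)\otimes M_\mu(\l)$, which has dimension $d$.

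Conversely, let $\kappa=d$. For each weight $\mu$ of $V$, choose a linear form $\ell_\mu$ with kernel $H_\mu$. For $v\in\C^n$, let $\Delta_v\in\mathrm{End}(V)$ act on the weight space $V_\mu$ by the scalar $\ell_\mu(v)$. The map $v\otimes m\mapsto\Delta_vm$ kills the image of $T^V(p,\l)$. By (\ref{stable}), it therefore kills a subspace of codimension $d$ in $\C^n\otimes M(\l)$, and so
$$\dim\sum_{v\in\C^n}\Delta_vM(\l)\leq d.$$
Choose $a\in\C^n$ with all $\ell_\mu(a)\neq0$. Then $\Delta_aM(\l)$ already has dimension $d$, so every operator $\Delta_a^{-1}\Delta_v$ preserves $M(\l)$. By Lemma \ref{L1}(iii), the forms $\ell_\mu/\ell_\mu(a)$ are pairwise distinct. For a suitable $v$, the eigenspaces of $\Delta_a^{-1}\Delta_v$ are therefore exactly the weight spaces of $V$. Hence $M(\l)$ is graded for generic $\l$, and so is $M$. $\square$

\begin{cor}\label{C1}
Let $J$ link $U,V$ and let $J'$ link $U',V'$, both at $p$.
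\begin{enumerate}
\item[(i)] Each subquotient of $U$ is linked at $p$ to a subquotient of $V$, and conversely.
\item[(ii)] The map $f\mapsto J'^{-1}fJ$ is a bijection $\Hom_{\CB^0}(U,U')\to\Hom_{\CF}(V,V')$. In particular, $U\simeq U'$ if and only if $V\simeq V'$.
\end{enumerate}
\end{cor}
\textbf{Proof:} (i) Equation (\ref{link}) passes to corresponding subobjects and quotients. So does the condition at $z=p$, since the diagonal blocks of an invertible block triangular matrix are invertible.

(ii) In either category, a $K$-linear map is a morphism exactly when its graph is a subobject of the direct sum. Apply Proposition \ref{P1} to the link $J\oplus J'$. $\square$

\paragraph{Remark:} in \cite{ES}, Hom spaces are compared through two functors to a category of difference operators, built on the L-operators of Hasegawa (see \cite{H}, and \cite{EN} for a generalization). Fullness of one functor is proved there with duals and a study of constant solutions of (\ref{RLL}). Fullness of the other is proved with extremal weights and the dynamical quantum determinant. The two claims above replace the auxiliary category and both arguments.

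The density argument ending Claim 1 is taken from \cite{ES}, where the pole of $S^{-1}$ also plays a role. Products of matrices $S$ as in Lemma \ref{L3} occur in \cite{ES}, and for $n=2$ in \cite{FV}. The one-dimensional kernel of $S(0,\l)$ is familiar from the interpretation of $S$ as a Hecke modification \cite{LOZ}.

\section{Separation by the quantum determinant}

Two points remain: no single $p$ suits every $\w$, and $V_B(w)$ carries the factor $\chi$. Both are settled by the following statement, in which $[\w]$ denotes the divisor $\sum_i[w_i]$ on $E$.

\begin{prop}\label{P2}
Let $X$ be one of $X_B^0$, $X_B$, $X_F$. If $X(\w)$ and $X(\w')$ have a common composition factor, then $[\w]=[\w']$.
\end{prop}
\textbf{Proof:} we use the standard construction of the quantum determinant (\cite{KS}; see \cite{FIR} for the elliptic case). The residue of the right-hand side of (\ref{star}) at $z=w+\g$ is a generically nonzero multiple of $\Phi(w-ns)\wedge\Phi(w-nt)$. So the residue of $R^B$ at $\g$ has image $\bigwedge^2\C^n$. Let $U\in\CB^0$, and write $L_k$ for $L^U$ acting on $U$ and on the $k$-th of several copies of $\C^n$. Taking the residue in (\ref{RLL}) and exchanging the two copies, we see that $L_1(z)L_2(z+\g)$ preserves $\bigwedge^2\C^n\otimes U$. Therefore
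$$L_1(z)L_2(z+\g)\cdots L_n(z+(n-1)\g)$$
preserves antisymmetry in each pair of adjacent copies, and so preserves $\bigwedge^n\C^n\otimes U\simeq U$. Call the restriction $\Qdet_U(z)$. It is compatible with subquotients, and $\Qdet_{U\otimes U'}=\Qdet_U\otimes\Qdet_{U'}$.

On $V_B^0(w)$, this operator commutes with $A$ and $B$, because $R^B$ commutes with $A\otimes A$ and $B\otimes B$. It is therefore a scalar $q(z-w)$. By (\ref{RB}),
$$q(z+1)=q(z),\qquad q(z+\tau)=e(-(n-1)\g)\,q(z).$$
Hence $q$ has a divisor $\delta$ on $E$, of degree $0$. By unitarity, $\delta$ is supported on the infinite cyclic group $\Gamma=\Z\g\subset E$. Moreover $\delta\neq0$: otherwise $q$ would be entire and bounded, hence a nonzero constant, although $e(-(n-1)\g)\neq1$.

On $X_B^0(\w)$, the quantum determinant is the scalar $\prod_iq(z-w_i)$. Its divisor is the product $\delta\cdot[\w]$ in the group ring $\Z[E]$. This ring is a free module over the domain $\Z[\Gamma]$, so $\delta\cdot[\w]$ determines $[\w]$. This settles the case $X=X_B^0$.

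On $X_B(\w)$, the scalar acquires the factor $\prod_{k=0}^{n-1}\chi(z+k\g)^r$, where $r$ is the length of $\w$. The sum of the orders at the points of $\Gamma$ is $0$ for each $q(z-w_i)$ and $-1$ for each $\chi(z+k\g)$. So the scalar determines $r$, and then it determines $[\w]$ as before.

For $X=X_F$, choose $p$ satisfying the hypothesis of Lemma \ref{L3} for both $\w$ and $\w'$. By Corollary \ref{C1}, $X_B^0(\w)$ and $X_B^0(\w')$ have isomorphic nonzero subquotients, and the first case applies. $\square$

\section{The equivalence}

We can now prove the theorem of Etingof and Schiffmann, which is the last assertion below.

\begin{theo}
There is a $\C$-linear equivalence $\cS_B\simeq\cS_F$ taking $X_B(\w)$ to $X_F(\w)$ for every $\w$. It restricts to an equivalence $\cV_B\simeq\cV_F$. In particular, $\cV_B^x$ and $\cV_F^x$ are equivalent.
\end{theo}
\textbf{Proof:} for an effective divisor $D$ on $E$, let $\cS_B(D)$ be the category of subquotients of finite direct sums of the $X_B(\w)$ with $[\w]=D$. Define $\cS_B^0(D)$ and $\cS_F(D)$ likewise. Dividing L-operators by $\chi(z)^{\deg D}$ identifies $\cS_B(D)$ with $\cS_B^0(D)$.

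Choose $p$ whose class in $E$ lies outside the countable set $\mathrm{supp}\,D+\Z\g$. Direct sums of links are links. So by Lemma \ref{L3} and Corollary \ref{C1}(i), each object of $\cS_B^0(D)$ is linked at $p$ to an object of $\cS_F(D)$, and conversely. Choose a linked object and a link for each object of $\cS^0_B(D)$, and send a morphism $f$ to $J'^{-1}fJ$. By Corollary \ref{C1}(ii), this functor is fully faithful and essentially surjective. We obtain an equivalence $\cS_B(D)\simeq\cS_F(D)$ which takes $X_B(\w)$ to $X_F(\w)$ up to isomorphism.

By Proposition \ref{P2}, objects belonging to different divisors have no common composition factor, so there are no nonzero morphisms between them. Moreover, if $Y_1$ and $Y_2$ have no common composition factor, then every subobject $Y\subset Y_1\oplus Y_2$ equals $(Y\cap Y_1)\oplus(Y\cap Y_2)$, because the quotient of $Y$ by this sum is a subquotient of both $Y_1$ and $Y_2$. Hence
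$$\cS_B=\bigoplus_D\cS_B(D)\simeq\bigoplus_D\cS_F(D)=\cS_F.$$

This equivalence preserves direct sums, kernels and cokernels, and it matches the generators. It therefore restricts to $\cV_B\simeq\cV_F$. Extending scalars as in \S\ref{sub} gives $\cV_B^x\simeq\cV_F^x$. $\square$

\paragraph{Remark:} the construction involves the choice of a point $p$ for each divisor $D$. As in \cite{ES}, no compatibility of the equivalence with the tensor structures is asserted.

\end{document}
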